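\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{pxfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\suf}[1]{{#1..}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\Nextdot}{{\odot}}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\R}{\mathbin{\mathcal R}}
\newcommand{\Udot}{\mathbin{\dot{\mathcal U}}}
\newcommand{\Rdot}{\mathbin{\dot{\mathcal R}}}

\begin{document}

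\begin{abstract}
The verification and synthesis algorithms of Tabuada and Neider for robust Linear Temporal Logic (rLTL) rest on one theorem: the value of a formula with $n$ subformulas is recognized by a generalized Büchi automaton with $5^n+4$ states and at most $4n$ acceptance sets. In this paper, we give a short proof of this theorem that needs no many-valued automaton construction. The ordinary LTL tableau already meets the bound on states once we discard the states that violate a few valid implications. The proof covers the full logic, including the release operator, for which the originally sketched construction fails. It uses only $2n$ acceptance sets. We also show that the base $5$ cannot be lowered.
\end{abstract}

\title{Robust Linear Temporal Logic through the Classical Tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A requirement on a reactive system often makes a guarantee conditional on an assumption, as in
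\[ \Box p\Rightarrow\Box q. \]
Read in Linear Temporal Logic (LTL), this requirement becomes void as soon as $p$ fails once. Tabuada and Neider~\cite{TN15,TN16} introduced \emph{robust LTL} (rLTL) to remove this brittleness. Their logic has five truth values, which record whether $p$ holds always, almost always, infinitely often, at least once, or never. The implication then asks that $q$ fare at least as well as $p$.

The main theorem of~\cite{TN15} says that the price of the additional truth values is a change of base from $2$ to $5$. Every rLTL formula with $n$ distinct subformulas has a generalized Büchi automaton with $5^n+4$ states and at most $4n$ acceptance sets that accepts, from a designated state $q_b$, exactly the words on which the formula has value $b$~\cite[Theorems~4.7 and~5.2]{TN15}. The bounds for model checking and synthesis follow from it by standard arguments.

The proof in~\cite{TN15} rebuilds the LTL tableau over five truth values. It derives new expansion rules, some of which couple different bits of a truth value, designs five families of acceptance conditions, and argues bit by bit that these determine the valuation. This is done for the always and eventually operators, and the extension to the full logic is sketched.

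\subsection*{Contributions}
We prove the theorem for full rLTL with the two-valued tableau (Theorem~\ref{thm:main}). The four bits of a robust release can be written with six temporal LTL formulas, each of which implies the next. The truth value of the operand settles two of the six, and the remaining chain of four admits five truth assignments. This count replaces all the robust expansion rules and their acceptance conditions. The tableau argument is included, so the proof depends on no outside result.

The proof also closes a gap. The construction sketched in~\cite{TN15} is incorrect when a release occurs below an always, and changing its acceptance sets does not help (Remark~\ref{rem:gap}). Independently of the main proof, Section~\ref{sec:lower} shows that $5^{n-21}$ states can be necessary.

\subsection*{Related efforts}
Two routes from rLTL to automata are known; see the account by Neider, Weinert, and Zimmermann~\cite{NWZ}. The first is the direct construction described above, and it is the only earlier argument for the bound $5^n$ that we know of. The second translates each bit into an LTL formula and invokes the LTL construction as a black box. This translation goes back to~\cite{TN15}, and its version for the full logic can be found in Anevlavis et~al.~\cite{APNT} and Mascle et~al.~\cite{MNSTWZ}. It is all one needs for a bound of the form $2^{\mathcal O(n)}$. However, a robust always produces six temporal LTL formulas and hence a factor of $64$ in place of $5$. We use this translation, changing it substantially only for release, and show that the second route attains the bound of the first.

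The closest precursor of our count is due to Anevlavis et~al.~\cite{APNT}. They use temporal testers that spend a factor of three, rather than four, on a pair of operators such as $\Diamond\Box$. This gives automata of size $\mathcal O(3^n)$, one bit at a time, for a fragment in which implications are restricted. Unrestricted implications compare all four bits, so we count the bits jointly.

The tableau is that of Vardi and Wolper~\cite{VW}; see also~\cite{BK}. The idea that one acceptance set can serve all thresholds of a many-valued until is taken from Almagor, Boker, and Kupferman~\cite{ABK}.

\section{Notation and Review of LTL and $\mathrm{r}$LTL}

Fix a finite set $\mathcal P$ of atomic propositions, and let $\Sigma=2^{\mathcal P}$ and $\B=\{0,1\}$. For $\sigma\in\Sigma^\omega$, we write $\sigma(i)$ for the letter at position $i\ge0$ and $\sigma_\suf{i}$ for the suffix that starts there.

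\subsection{Linear Temporal Logic}
LTL formulas are built from $\mathcal P$, $\true$, and $\false$ with $\neg$, $\land$, $\lor$, $\Next$, $\U$, and $\R$. Their usual truth value is denoted by $W(\sigma,\theta)\in\B$. Thus, $\gamma\U\delta$ holds if $\delta$ holds at some position and $\gamma$ holds at all earlier ones. Dually, $\gamma\R\delta$ holds if $\delta$ holds at every position that is not strictly preceded by one satisfying $\gamma$. We abbreviate $\true\U\delta$ to $\Diamond\delta$ and $\false\R\delta$ to $\Box\delta$.

We write $\gamma\le\delta$ if $W(\sigma,\gamma)\le W(\sigma,\delta)$ for all $\sigma$. Both $\U$ and $\R$ are monotone in each argument with respect to $\le$. The classical \emph{expansion rules} say that $s=W(\sigma,\cdot)$, $a=\sigma(0)$, and $s'=W(\sigma_\suf{1},\cdot)$ satisfy
\begin{equation}\label{eq:expansion}
\begin{aligned}
s(p)&=1\text{ iff }p\in a, &\qquad s(\gamma\U\delta)&=s(\delta)\lor\bigl(s(\gamma)\land s'(\gamma\U\delta)\bigr),\\
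s(\Next\gamma)&=s'(\gamma), & s(\gamma\R\delta)&=s(\delta)\land\bigl(s(\gamma)\lor s'(\gamma\R\delta)\bigr).
\end{aligned}
\end{equation}

\subsection{Robust Linear Temporal Logic}
The formulas of rLTL are built from $\mathcal P$ with the connectives $\neg$, $\land$, $\lor$, $\Rightarrow$ and the temporal operators $\Nextdot$, $\Udot$, $\Rdot$, $\Diamonddot$, $\boxdot$. The set of subformulas of $\varphi$ is $\cl(\varphi)$. We call a formula \emph{temporal} if its outermost operator is temporal. The set $\B_4$ of truth values consists of the nondecreasing sequences of four bits, ordered componentwise:
\[ 0000\prec0001\prec0011\prec0111\prec1111. \]

\begin{definition}[rLTL semantics~\cite{TN15}]\label{def:semantics}
The value $V(\sigma,\psi)\in\B_4$, whose bits are $V_1(\sigma,\psi),\dots,V_4(\sigma,\psi)$, is defined by induction on $\psi$.
\begin{itemize}
\item $V(\sigma,p)$ is $1111$ if $p\in\sigma(0)$, and $0000$ otherwise.
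\item $V(\sigma,\neg\alpha)$ is $0000$ if $V(\sigma,\alpha)=1111$, and $1111$ otherwise.
\item Conjunction and disjunction are minimum and maximum.
\item $V(\sigma,\alpha\Rightarrow\beta)$ is $1111$ if $V(\sigma,\alpha)\preceq V(\sigma,\beta)$, and $V(\sigma,\beta)$ otherwise.
\item $V(\sigma,\Nextdot\alpha)=V(\sigma_\suf{1},\alpha)$.
\item $V_k(\sigma,\alpha\Udot\beta)=\sup_{j}\min\{V_k(\sigma_\suf{j},\beta),\inf_{i<j}V_k(\sigma_\suf{i},\alpha)\}$.
\item With $u_k(j)=\max\{V_k(\sigma_\suf{j},\beta),\sup_{i<j}V_k(\sigma_\suf{i},\alpha)\}$,
\[ V(\sigma,\alpha\Rdot\beta)=\Bigl(\inf_j u_1(j),\ \liminf_j u_2(j),\ \limsup_j u_3(j),\ \sup_j u_4(j)\Bigr). \]
\item $\Diamonddot\beta$ is evaluated as an until whose left operand is constantly $1111$, and $\boxdot\beta$ as a release whose left operand is constantly $0000$.
\end{itemize}
\end{definition}

Each clause yields an element of $\B_4$. For release, this is because $u_1\le\dots\le u_4$ pointwise. From now on, $\Diamonddot$ and $\boxdot$ are treated as instances of $\Udot$ and $\Rdot$, and their constant left operands are not counted in $\cl(\varphi)$.

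\section{Relating LTL and $\mathrm{r}$LTL}

In this section, we express the bits of an rLTL formula in LTL and record the implications between the resulting formulas.

\subsection{Translating the Bits}
To each rLTL formula $\psi$ we assign LTL formulas $\psi_1,\dots,\psi_4$. For all operators except release, we set
\begin{align*}
p_k&=p, & (\neg\alpha)_k&=\neg\alpha_1,\\
(\alpha\land\beta)_k&=\alpha_k\land\beta_k, & (\alpha\lor\beta)_k&=\alpha_k\lor\beta_k,\\
(\Nextdot\alpha)_k&=\Next\alpha_k, & (\alpha\Udot\beta)_k&=\alpha_k\U\beta_k,\\
(\alpha\Rightarrow\beta)_k&=\beta_k\lor\textstyle\bigwedge_{j=1}^4(\neg\alpha_j\lor\beta_j).
\end{align*}
A release $\psi=\alpha\Rdot\beta$ is an always that can be discharged by $\alpha$. Accordingly, we use the abbreviations
\[ \Box_k\gamma=\alpha_k\R\gamma \qquad\text{and}\qquad \Diamond_k\gamma=\Diamond(\alpha_k\lor\gamma), \]
and set
\begin{equation}\label{eq:release}
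\psi_1=\Box_1\beta_1,\qquad \psi_2=\Diamond_2\Box_2\beta_2,\qquad \psi_3=\Box_3\Diamond_3\beta_3,\qquad \psi_4=\Diamond_4\beta_4.
\end{equation}
We take $\alpha_k=\true$ for $\Diamonddot\beta$ and $\alpha_k=\false$ for $\boxdot\beta$.

\begin{lemma}\label{lem:bits}
$W(\sigma,\psi_k)=V_k(\sigma,\psi)$ for all $\sigma$, $\psi$, and $k$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. Every case restates Definition~\ref{def:semantics}, except that of a release with $k\ge2$.

If $\alpha_k$ holds nowhere on $\sigma$, then $u_k(j)=W(\sigma_\suf{j},\beta_k)$, and $\Box_k$ and $\Diamond_k$ act as $\Box$ and $\Diamond$ on all suffixes of $\sigma$. The claim follows because $\Diamond\Box$, $\Box\Diamond$, and $\Diamond$ express $\liminf$, $\limsup$, and $\sup$.

If $\alpha_k$ holds at some position $m$, then $u_k(j)=1$ for all $j>m$, so $V_k(\sigma,\psi)=1$. Moreover, every formula $\Diamond_k\gamma$ holds at positions $0,\dots,m$. Hence both $\Diamond_k\gamma$ and $\Box_k\Diamond_k\gamma$ hold at position $0$, and $\psi_k$ has one of these two forms.
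\end{proof}

\subsection{Chains of Implications}
Since truth values are nondecreasing sequences, Lemma~\ref{lem:bits} gives
\begin{equation}\label{eq:four}
\psi_1\le\psi_2\le\psi_3\le\psi_4
\end{equation}
for every $\psi$. The translation of a release introduces two further temporal formulas, $\Box_2\beta_2$ and $\Diamond_3\beta_3$. The purpose of~\eqref{eq:release} is that they fit into the same chain.

\begin{lemma}\label{lem:chain}
For every release $\psi=\alpha\Rdot\beta$,
\begin{gather}
\psi_1\le\Box_2\beta_2\le\psi_2\le\psi_3\le\Diamond_3\beta_3\le\psi_4,\label{eq:six}\\
\Box_2\beta_2\le\beta_2\le\Diamond_3\beta_3.\label{eq:operand}
\end{gather}
\end{lemma}

\begin{proof}
The first and last inequalities of~\eqref{eq:six} follow by monotonicity from~\eqref{eq:four} for $\alpha$ and $\beta$. The middle one is part of~\eqref{eq:four}. The other two are instances of $\Box_k\gamma\le\gamma\le\Diamond_k\gamma$, which together with $\beta_2\le\beta_3$ also gives~\eqref{eq:operand}.
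\end{proof}

The \emph{chain} of a temporal formula $\psi$ is the list~\eqref{eq:six} if $\psi$ is a release, and the list~\eqref{eq:four} otherwise. The members of a chain with outermost operator $\U$ form a \emph{group}, and so do those with outermost operator $\R$. Within a group, the right operands are linearly ordered by $\le$. Indeed, for an until they are $\beta_1\le\dots\le\beta_4$, and for the two groups of a release they are
\[ \beta_1\le\beta_2\le\Diamond_3\beta_3 \qquad\text{and}\qquad (\alpha_2\lor\Box_2\beta_2)\le(\alpha_3\lor\beta_3)\le(\alpha_4\lor\beta_4). \]

\section{From $\mathrm{r}$LTL to Generalized Büchi Automata}

A \emph{generalized Büchi automaton} has finitely many states, a set of transitions $(q,a,q')$ with $a\in\Sigma$, and a family of acceptance sets of states. A run is accepting if it visits each acceptance set infinitely often.

Fix an rLTL formula $\varphi$ and let $n=|\cl(\varphi)|$. Let $\Phi$ be the set of all subformulas of the formulas $\psi_k$, where $\psi\in\cl(\varphi)$ and $1\le k\le4$. Each $\psi$ contributes a bounded number of new formulas, so $|\Phi|=\mathcal O(n)$. Every temporal formula in $\Phi$ belongs to the chain of some $\psi\in\cl(\varphi)$.

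\subsection{Counting the States}
We keep only those states of the tableau for $\Phi$ that respect the implications above.

\begin{definition}[Consistent assignment]
A mapping $s\colon\Phi\to\B$ is \emph{consistent} if it respects the constants and the Boolean connectives, and if $s(\gamma)\le s(\delta)$ for each inequality $\gamma\le\delta$ listed in~\eqref{eq:four}--\eqref{eq:operand} for a temporal $\psi\in\cl(\varphi)$. The set of consistent assignments is denoted by $S$.
\end{definition}

\begin{lemma}\label{lem:count}
If $\cl(\varphi)$ contains $r$ atomic propositions and $t$ temporal formulas, then $|S|\le2^r5^t\le2\cdot5^{n-1}$.
\end{lemma}

\begin{proof}
We go through $\cl(\varphi)$, operands first, and at $\psi$ we choose the values of $s$ on those subformulas of $\psi_1,\dots,\psi_4$ that have no value yet. The values of constants and Boolean combinations are forced. So there are two choices if $\psi$ is atomic, and one if its outermost operator is a connective. If $\psi$ is temporal, only the values on its chain have to be chosen, and they form a nondecreasing sequence of bits.

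For a next or an until, this sequence has four bits, which allows at most five choices. For a release it has six bits, but $s(\beta_2)$ has already been chosen. By~\eqref{eq:operand}, the first two bits are $0$ if $s(\beta_2)=0$, and the last two are $1$ if $s(\beta_2)=1$. Four bits remain, and again there are at most five choices.

The second inequality holds because $r\ge1$ and $r+t\le n$.
\end{proof}

\subsection{The Automaton}
What remains is the classical tableau on the state set $S$, with one acceptance set per group.

\begin{definition}[Automaton $\mathcal A_\varphi$]
The automaton $\mathcal A_\varphi$ has the states $S\cup\{q_b\mid b\in\B_4\}$.
\begin{itemize}
\item A triple $(s,a,s')\in S\times\Sigma\times S$ is a transition if it satisfies~\eqref{eq:expansion} for all formulas in $\Phi$.
\item For each such triple, $(q_b,a,s')$ is also a transition if $b=s(\varphi_1)\cdots s(\varphi_4)$.
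\item Each group $G$ gives the acceptance set
\[ F_G=\{s\in S\mid s(\theta)=s(\delta)\text{ for every $\theta\in G$ and its right operand $\delta$}\}. \]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:run}
A sequence $s_0s_1\ldots$ of mappings $\Phi\to\B$ is an accepting run of $\mathcal A_\varphi$ on $\sigma$ if and only if $s_i(\theta)=W(\sigma_\suf{i},\theta)$ for all $i\ge0$ and $\theta\in\Phi$.
\end{lemma}

\begin{proof}
Suppose that the $s_i$ are the true values. They are consistent, since~\eqref{eq:four}--\eqref{eq:operand} are valid, and they form a run by~\eqref{eq:expansion}. Let $G$ be a group of untils, and let $D_i$ be the set of its right operands that hold at position $i$. As the operands are linearly ordered, any two of the sets $D_i$ are comparable by inclusion. Let $D$ be the largest one that occurs infinitely often. At every sufficiently late position $i$ with $D_i=D$, a right operand either holds at $i$ or fails from $i$ onward. In both cases its until has the same value at $i$ as the operand, so $s_i\in F_G$. For a group of releases, exchange ``holds'' and ``fails''.

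Conversely, suppose that the run is accepting. We use induction on $\theta$. Atomic propositions, constants, Boolean connectives, and $\Next$ are immediate from consistency and~\eqref{eq:expansion}. Let $\theta=\gamma\U\delta$, where the values of $\gamma$ and $\delta$ are known to be correct.

If $\theta$ holds at $i$, with $\delta$ at position $j\ge i$ as its witness, then~\eqref{eq:expansion} gives $s_j(\theta)=1$, then $s_{j-1}(\theta)=1$, and so on down to $s_i(\theta)=1$.

If $s_i(\theta)=1$, let $j\ge i$ be the first position with $s_j(\theta)=s_j(\delta)$. It exists because $\theta$ belongs to a group. For $i\le\ell<j$ we have $s_\ell(\theta)\ne s_\ell(\delta)$, so~\eqref{eq:expansion} forces $s_\ell(\gamma)=s_{\ell+1}(\theta)=1$. Hence $s_j(\delta)=s_j(\theta)=1$, and $\theta$ holds at $i$.

The case $\theta=\gamma\R\delta$ is obtained by exchanging $0$ and $1$.
\end{proof}

We can now deduce the theorem of Tabuada and Neider, with slightly better constants.

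\begin{theorem}\label{thm:main}
Let $\varphi$ be a formula of full rLTL and $n=|\cl(\varphi)|$. The generalized Büchi automaton $\mathcal A_\varphi$ has at most $2\cdot5^{n-1}+5\le5^n+4$ states and at most $2n$ acceptance sets. For every $b\in\B_4$, it accepts $\sigma\in\Sigma^\omega$ from $q_b$ if and only if $V(\sigma,\varphi)=b$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:count} bounds the number of states, and each chain has at most two groups. The word $\sigma$ is accepted from $q_b$ exactly when it is accepted from some $s\in S$ with $s(\varphi_1)\cdots s(\varphi_4)=b$. By Lemma~\ref{lem:run}, this means $W(\sigma,\varphi_1)\cdots W(\sigma,\varphi_4)=b$. By Lemma~\ref{lem:bits}, the left-hand side is $V(\sigma,\varphi)$.
\end{proof}

\begin{remark}\label{rem:effective}
The proof of Lemma~\ref{lem:count} enumerates $S$ in time $\mathcal O(n5^n)$. Given $a$ and $s'$, the rules~\eqref{eq:expansion} and the Boolean connectives determine the only possible predecessor $s\in S$, operands first, in time $\mathcal O(n)$. Hence $\mathcal A_\varphi$ has at most $2|S|$ transitions per letter, and they can be listed in time $\mathcal O(n5^n)$.
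\end{remark}

\begin{remark}\label{rem:gap}
The states in~\cite{TN15} store only the values of the rLTL subformulas, and not the two additional members of~\eqref{eq:six}. For the extension to the full logic sketched in~\cite[Section~5.3]{TN15}, this is too little. Consider
\[ \psi=\boxdot\bigl(r\land(p\Rdot q)\bigr) \]
with atomic $p$, $q$, and $r$. Write $x$ and $x'$ for the current and next values that a run gives to $\psi$, and $y$ for the current value of its operand. The transitions in~\cite{TN15} require
\[ x_1=y_1\land x_1',\qquad x_2=x_1\lor x_2',\qquad x_3=x_4\land x_3',\qquad x_4=y_4\lor x_4', \]
and one acceptance set requires $x_2=0$ or $x_1=1$. On $\{p,r\}^\omega$, the true values form a constant run $\mu^\omega$ with $x=y=0111$, which is therefore rejected.

Any family of acceptance sets that admits this run must have $\mu$ in every set. Now take the word $(\{p,r\}\{p\})^\omega$, give the proper subformulas their true values, and give $\psi$ the value $0111$ throughout. This run obeys the transitions and visits $\mu$ at every other step, so it would be accepted. The true value of $\psi$, however, is $0011$. The example uses release and does not concern the construction for $\boxdot$ and $\Diamonddot$ alone.
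\end{remark}

\section{Model Checking and Synthesis}

The algorithmic results of~\cite{TN15} follow from Theorem~\ref{thm:main} in the same way as in that paper. We include the derivations for completeness. For $B\subseteq\B_4$, let $\mathcal A_\varphi^B$ be $\mathcal A_\varphi$ with the initial states $q_b$, $b\in B$. It accepts the words $\sigma$ with $V(\sigma,\varphi)\in B$.

\subsection{Model Checking}
Exact and at-least model checking are the cases $B=\{b\}$ and $B=\{b'\mid b'\succeq b\}$ of the following problem.

\begin{problem}[Model checking]\label{prob:mc}
Given $\varphi$, a set $B\subseteq\B_4$, and a generalized Büchi automaton $\mathcal A=(Q,\Sigma,q_0,\Delta,\mathcal F)$, decide whether $V(\sigma,\varphi)\in B$ for every word $\sigma$ accepted by $\mathcal A$.
\end{problem}

\begin{corollary}
Problem~\ref{prob:mc} can be solved in time $\mathcal O\bigl((|\mathcal F|+n)\cdot|\mathcal A|\cdot5^n\bigr)$, where $|\mathcal A|=|Q|+|\Delta|$.
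\end{corollary}

\begin{proof}
The answer is positive exactly when the product of $\mathcal A$ and $\mathcal A_\varphi^{\B_4\setminus B}$ accepts no word. The product has $\mathcal O(|Q|5^n)$ states and at most $|\mathcal F|+2n$ acceptance sets. By Remark~\ref{rem:effective}, it has $\mathcal O(|\Delta|5^n)$ transitions and can be built within the stated time. It accepts a word if and only if some reachable strongly connected component contains a cycle and meets every acceptance set. The components can be computed in linear time.
\end{proof}

The bound in~\cite{TN15} has $|Q|$ in place of $|\mathcal A|$ because the emptiness test is charged there by states and acceptance sets only. Under that convention, our product gives the same bound. At most four calls find the largest value that $\mathcal A$ guarantees.

\subsection{Reactive Synthesis}
In an rLTL game, two players move a token forever on a finite graph whose vertex set $X$ is divided between them and labeled by $\Sigma$. Player~0 wins if the resulting word $\sigma$ satisfies $V(\sigma,\varphi)\in B$.

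\begin{problem}[Synthesis]\label{prob:synthesis}
Given an rLTL game and an initial vertex, determine the winner and compute a finite-state winning strategy.
\end{problem}

We use two published results. Safra~\cite{Safra} converts a Büchi automaton with $m$ states into an equivalent deterministic Rabin automaton with $2^{\mathcal O(m\log m)}$ states and $\mathcal O(m)$ pairs. Piterman and Pnueli~\cite{PP} solve Rabin and Streett games with $N$ vertices, $e$ edges, and $k$ pairs, including the computation of strategies, in time $\mathcal O(eN^{k+1}k\,k!)$.

\begin{corollary}
There are constants $c_0$ and $c_1$ such that Problem~\ref{prob:synthesis} can be solved in time $\mathcal O(N^{k+3}k\,k!)$, where $N=|X|\cdot2^{5^{c_0n}}$ and $k=5^{c_1n}$.
\end{corollary}

\begin{proof}
A counter that cycles through the acceptance sets turns $\mathcal A_\varphi^B$ into a Büchi automaton with $\mathcal O(n5^n)$ states. Determinize it and form the product with the game graph. For suitable constants, the result is a Rabin game with at most $N$ vertices, $N^2$ edges, and $k$ pairs. Its plays correspond to those of the original game and have the same winners. A winning strategy therefore transfers back, with the Rabin automaton as additional memory.
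\end{proof}

\section{The base five is optimal}\label{sec:lower}

The count in Lemma~\ref{lem:count} is optimal up to a constant factor. To see this, we adapt the textbook lower bound for LTL~\cite{BK}, which compares two consecutive blocks of a word. In rLTL, a single subformula can carry one of five letters.

\begin{proposition}
For every $n\ge22$, there is an rLTL formula $\varphi$ with $n$ subformulas, over eight atomic propositions, such that every generalized Büchi automaton for $\{\sigma\mid V(\sigma,\varphi)=1111\}$ has at least $5^{n-21}$ states.
\end{proposition}

\begin{proof}
Let $m=n-21$ and
\begin{align*}
\chi&=(p_1\land\boxdot r_1)\lor(p_2\land\boxdot r_2)\lor(p_3\land\boxdot r_3)\lor p_4,\\
\varphi&=\bigl((\chi\Rightarrow\Nextdot^m\chi)\land(\Nextdot^m\chi\Rightarrow\chi)\bigr)\Udot e.
\end{align*}
Then $\chi$ has $16$ subformulas and $\varphi$ has $m+21$. Let $a_0=\emptyset$, let $a_k=\{p_k\}$ for $1\le k\le4$, and let $\tau=\{r_1\}(\{r_2,r_3\}\{r_3\})^\omega$. For $u,v\in\{a_0,\dots,a_4\}^m$, consider the word $u\hat v\tau$, where $\hat v$ is $v$ with $e$ added to its first letter.

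At each of the first $2m$ positions, $\boxdot r_1$, $\boxdot r_2$, and $\boxdot r_3$ have the values $0001$, $0011$, and $0111$. So the value of $\chi$ has exactly $k$ ones wherever $uv$ has the letter $a_k$. The left operand of $\varphi$ has the value $1111$ at position $i$ exactly when $\chi$ has equal values at $i$ and $i+m$. Since $e$ holds only at position $m$, we get $V(u\hat v\tau,\varphi)=1111$ if and only if $u=v$.

For each $u$, choose an accepting run on $u\hat u\tau$. If the runs for $u\ne v$ were in the same state after $m$ letters, the automaton would also accept $u\hat v\tau$. Hence it has at least $5^m$ states.
\end{proof}

\section{Discussion}

The automaton bound for rLTL is a property of the classical tableau. Each robust temporal operator contributes a chain of LTL formulas, of which at most four are undetermined once the operands are known. This accounts for the base $5$, and Section~\ref{sec:lower} shows that no translation of the full logic into generalized Büchi automata has a smaller base. The lower bound concerns automata, so it does not settle the question in~\cite{TN15} of whether the running times are optimal. It also uses the next operator, and says nothing about the best base for the fragment with $\boxdot$ and $\Diamonddot$ only.

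\end{document}
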